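\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HX}{\mathcal{H}^2X}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\wtv}{\widetilde{\varphi}}
\newcommand{\wtm}{\widetilde{M_2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The Secant Flip via Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{syzygies, flips, secant varieties, determinantal ideals}
\subjclass[2020]{Primary 14E05; Secondary 13D02, 14N07}

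\begin{document}

\begin{abstract}
We give a short proof of Vermeire's theorem that the blow up of
projective space along a smooth variety satisfying $(K_2)$, without lines
or conics, can be flipped along the secant variety. The whole diagram is
read off from the minors of one matrix of linear forms, and no vanishing
theorem or contraction theorem is used. The proof is valid in every
characteristic, and gives an explicit linear system embedding the flipped
variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth variety cut out by quadrics
$F_0,\ldots,F_s$, and let $M_1$ be the blow up of $\PP^n$ along $X$. The
quadrics define a morphism $\wtv:M_1\to\PP^s$ which contracts the secant
lines of $X$. P.~Vermeire \cite[Theorem 4.12]{verm} proved that if the
$F_i$ have enough linear syzygies, and $X$ contains no lines or conics,
then these secant lines can be flipped to give a second smooth projective
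variety $M_2$. This extends to all dimensions the first of the flips found
for curves by M.~Thaddeus \cite{thad}.

Our purpose is to deduce this theorem from linear algebra. The linear
syzygies can be written as $A(F(z))\,z=0$, where $A(t)$ is a matrix of
linear forms on $\PP^s$ with $n+1$ columns. We introduce this matrix in
Section~\ref{syz}, and then put its $n\times n$ minors to three uses.

First, they define the Hilbert scheme of two points of $X$ as a subscheme
of $\PP^s$ (Proposition~\ref{hilb}). Second, by Cramer's rule each minor
factors on $M_1$ as a coordinate $z_i$ times a section $\sigma_I$, and the
$\sigma_I$ generate the ideal of the proper transform of the secant
variety (Proposition~\ref{cramer}). This gives both its normal bundle and
the map to $M_2$. Third, two of the minors, $\alpha_0$ and $\alpha_1$,
present the top of the flip locally as the hypersurface
$\alpha_0z_1=\alpha_1z_0$ in $M_2\times\PP^1$. The tangent spaces of this
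hypersurface show that $M_2$ is smooth and that the map to it is a blow up
(Lemma~\ref{key}).

The results are collected in Theorem~\ref{flip}. It contains Vermeire's
statement, removes the restriction to characteristic zero, and supplies
the effective bound whose absence is noted in \cite[Remark 4.10]{verm}. No
result of \cite{verm} is assumed. Ideas taken from there and elsewhere are
credited as they occur, and the earlier arguments are compared with ours
in \S\ref{earlier}.

\medskip
\noindent{\bf Notation:} The ground field is algebraically closed, of any
characteristic. Varieties are irreducible, points are closed, and fibers
and inverse images are taken as schemes. $\PP(\E)$ parametrizes rank one
quotients of $\E$. We write $\HX$ for the Hilbert scheme of length two
subschemes of $X$; for $X$ smooth and projective of dimension $r$, it is a
smooth projective variety of dimension $2r$. We use repeatedly the
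\emph{fiber criterion}, a consequence of Nakayama's lemma: a morphism
between proper $B$-schemes which is a closed embedding over each point of
$B$ is a closed embedding.

\section{Condition $(K_2)$ and the Syzygy Matrix}\label{syz}

\begin{defn}[{\cite[Definition 2.2]{verm}}]
Let $V$ be the span of quadrics $F_0,\ldots,F_s$ with base scheme
$X\subset\PP^n$. The pair $(X,V)$ \emph{satisfies $(K_2)$} if each Koszul
relation $F_ie_j-F_je_i$ lies in the module generated by the linear
syzygies of the $F_i$.
\end{defn}

\begin{hyp}\label{hyp}
Throughout, $(X,V)$ satisfies $(K_2)$, and $X$ is a smooth variety of
dimension $r\geq1$ containing no line and no plane conic.
\end{hyp}

Take coordinates $z_0,\ldots,z_n$ on $\PP^n$ and $t_0,\ldots,t_s$ on
$\PP^s$. The blow up $M_1$ is the closure in $\PP^n\times\PP^s$ of the
graph of $\varphi=[F_0:\cdots:F_s]$, and $\wtv$ is the second projection.
With $H$ the hyperplane class of $\PP^n$ and $E$ the exceptional divisor,
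$\wtv^*\OO(1)=\OO(2H-E)$.

Let $(a_{\mu0},\ldots,a_{\mu s})$, $1\leq\mu\leq m$, be a basis of the
linear syzygies. Define an $m\times(n+1)$ matrix $A(t)$ of linear forms by
\[
\bigl(A(t)z\bigr)_\mu=\sum_j a_{\mu j}(z)\,t_j ,
\]
and let $T\subset\PP^n\times\PP^s$ be the scheme $A(t)z=0$. It contains
the graph of $\varphi$, so $M_1\subset T$. Its fiber $T_a$ over
$a\in\PP^s$ is the linear subspace of $\PP^n$ given by the kernel of
$A(a)$. The use of $T$, and the following lemma, come from \cite{hks} and
\cite[Proposition 2.8]{verm}.

\begin{lemma}\label{fibers}
On the open subset $t_j\neq0$ of $T$ we have
\begin{equation}\label{prop}
F_i=(t_i/t_j)\,F_j\qquad\text{for all } i.
\end{equation}
Each $T_a$ is empty, a reduced point, or a line. In particular, $A$ has
rank at least $n-1$ at every point of $\PP^s$.
\end{lemma}

\begin{proof}
Pairing a Koszul relation with the vector $t$, we see from $(K_2)$ that
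$F_it_j-F_jt_i$ lies in the ideal generated by the entries of $A(t)z$.
This is \eqref{prop}. Thus $X\cap T_a$ is cut out in $T_a$ by one quadric.
A plane in $T_a$ would then lie in $X$ or meet it in a conic, contrary to
Hypothesis~\ref{hyp}.
\end{proof}

\section{Equations for the Secant Variety}\label{sec}

Let $\ZZ\subset X\times\HX$ be the universal subscheme, and let $\E$ be
the direct image of $\OO_{\ZZ}(H)$ on $\HX$, a bundle of rank two. The
secant bundle $\PP(\E)\subset\PP^n\times\HX$ is the family of lines
spanned by $\ZZ$ (Cf.\ \cite{bert}). Its image in $\PP^n$ is the secant
variety $\Sigma$.

Let $D\subset\PP^s$ be the scheme defined by the $n\times n$ minors of
$A$, and put $P=T\times_{\PP^s}D$.

\begin{prop}\label{hilb}
There is an isomorphism $D\cong\HX$ which identifies
$P\subset\PP^n\times D$ with $\PP(\E)$.
\end{prop}

\begin{proof}
Near any point of $D$, some minor of size $n-1$ is invertible by
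Lemma~\ref{fibers}, while the minors of size $n$ are zero on $D$. So $P$
is a family of lines over $D$. By \eqref{prop}, over $t_j\neq0$ the scheme
$P\cap(X\times D)$ is defined in $P$ by the single quadric $F_j$. This
quadric is nonzero on each fiber, as $X$ contains no line. Hence
$P\cap(X\times D)$ is flat of degree two over $D$. It defines a morphism
$\rho:D\to\HX$ with $\rho^*\PP(\E)=P$.

Conversely, locally on $\HX$ the subscheme $\ZZ\subset\PP(\E)$ is defined
by a binary quadratic form $\theta$, nonzero on each fiber. So
$F_i|_{\PP(\E)}=\lambda_i\theta$ for regular functions $\lambda_i$ on the
base. These have no common zero, as $X$ contains no line, and a change of
$\theta$ multiplies them by a common unit. They therefore define a
morphism $\lambda:\HX\to\PP^s$. On $\PP(\E)$ we have
\[
\theta\cdot A(\lambda)z=A(F(z))\,z=0,
\]
and $\theta$ is a nonzerodivisor, so $A(\lambda)z=0$. Thus $A(\lambda)$
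kills a subbundle of rank two, its $n\times n$ minors vanish, and
$\lambda$ factors through $D$. Moreover $\PP(\E)\subset\lambda^*P$, with
equality because both are families of lines.

Now $\lambda^*P$ meets $X\times\HX$ in $\{\theta=0\}=\ZZ$, so
$\rho\lambda$ is the identity. In computing $\lambda\rho$ over $t_j\neq0$
we may take $\theta=F_j$. Then $\lambda_i=t_i/t_j$ by \eqref{prop}, so
$\lambda\rho$ is the identity too.
\end{proof}

From now on we identify $D$ with $\HX$ and $P$ with $\PP(\E)$, and write
$p:P\to D$ for the projection. We recover at once the description of
$\wtv$ obtained in \cite[Theorems 2.10 and 3.9]{verm}.

\begin{cor}\label{first}
We have $P=\wtv^{-1}(D)$ as schemes, and $P$ is the proper transform of
$\Sigma$. The morphism $\wtv:M_1\setminus P\to\PP^s\setminus D$ is a
closed embedding.
\end{cor}

\begin{proof}
By \eqref{prop}, $T$ and $M_1$ agree over $\PP^n\setminus X$. Since $P$ is
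a variety whose general point lies over $\PP^n\setminus X$, we have
$P\subset M_1\subset T$. This gives the first sentence. The fibers of
$\wtv$ off $D$ are empty or reduced points, so the fiber criterion gives
the second.
\end{proof}

Thus $P$ is a smooth subvariety of $M_1$, of codimension
\[
c=n-2r-1 .
\]
We assume henceforth that $c\geq1$, that is, $\Sigma\neq\PP^n$. (The flip
is constructed in \cite[\S4.2]{verm} under the assumption $c\geq2$.)

For a set $I$ of $n$ rows of $A$, let $A_I$ be the corresponding
submatrix, and let $\Delta_{I,i}$ be $(-1)^i$ times the minor of $A_I$
omitting column $i$.

\begin{prop}\label{cramer}
There are sections $\sigma_I$ of $\OO_{M_1}((2n-1)H-nE)$ such that
\begin{equation}\label{factor}
\wtv^*\Delta_{I,i}=z_i\,\sigma_I\qquad(0\leq i\leq n).
\end{equation}
Their common zero scheme is $P$.
\end{prop}

\begin{proof}
By Cramer's rule, the vector $(\Delta_{I,0},\ldots,\Delta_{I,n})$ is at
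each point either zero or a basis of the kernel of $A_I$. On the variety
$M_1$ this kernel contains $z$, so $z_j\Delta_{I,i}=z_i\Delta_{I,j}$
there. Hence the quotients $\Delta_{I,i}/z_i$ glue to a section $\sigma_I$
of $\OO(n(2H-E)-H)$. As the $z_i$ have no common zero, the $\sigma_I$
define the same subscheme as the $\wtv^*\Delta_{I,i}$, namely
$\wtv^{-1}(D)=P$.
\end{proof}

\begin{rem}
The factorization \eqref{factor} is familiar in the theory of Cremona
transformations. There $A$ is called the Jacobian dual matrix, its minors
give the inverse of $\varphi$ \cite{rs}, and the $\sigma_I$ are called
inversion factors \cite{ras}. What we need in addition is that they
generate the ideal of $P$, even along $E$.
\end{rem}

\section{Construction of the Flip}

\subsection{Earlier Constructions}\label{earlier}
For curves, Thaddeus \cite{thad} obtains $M_1$ and $M_2$ as moduli spaces
of stable pairs. In general, Vermeire first computes the normal bundle of
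$P$ by means of the tangent sequence of a blow up. He then studies the
line bundles
\[
\LL_k=\pi^*\OO((2k-1)H-kE)\otimes\OO(-E_2)
\]
on the blow up $\pi:\wtm\to M_1$ along $P$, with exceptional divisor
$E_2$. Serre vanishing and Kawamata--Viehweg vanishing show that $|\LL_k|$
gives the desired contraction for $k\gg0$. A criterion of Castelnuovo type
is used for the smoothness of the image, and a theorem of Ein and
Shepherd-Barron \cite{es} to recognize the contraction as a blow up.

Once $P$ and its normal bundle are known, one can instead appeal to the
general existence of standard flips over $\mathbb{C}$. This rests on the
Fujiki--Nakano theorem \cite{fn}, with projectivity supplied by the
contraction theorem of Mori theory; see \cite[Proposition 1.3]{llw} and
\cite[\S2.4]{shah}.

\subsection{Outline of the Argument}
We need none of these theorems. Let $\PP^N$ have one coordinate $u_I$ for
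each $I$. By Proposition~\ref{cramer}, the smooth variety $\wtm$ is the
closure of the graph of $[\sigma_I]:M_1\dashrightarrow\PP^N$, and
$\pi^*\sigma_I$ is an equation for $E_2$ on the open set $u_I\neq0$. Thus
\[
\wtm\subset M_1\times\PP^N\subset\PP^n\times\PP^s\times\PP^N .
\]
Forgetting the last factor gives $\pi$. Following the general plan of
\cite[\S4.2]{verm}, we obtain the other side of the flip by forgetting the
first:
\[
g:\wtm\to\PP^s\times\PP^N .
\]
By Corollary~\ref{first}, $g$ is a closed embedding over
$\PP^s\setminus D$, and the part of $\wtm$ over $D$ is $E_2$. We describe
$g$ first on $E_2$ and then near $E_2$.

\subsection{The Exceptional Loci}
Let $\N^*$ be the conormal bundle of $P$ in $M_1$. As in
\cite[\S4.3]{verm}, where the degree count below also appears, put
$\F=p_*(\N^*(-H))$.

\begin{prop}\label{exc}
The sheaf $\F$ is locally free of rank $c$, and $p^*\F\cong\N^*(-H)$.
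Hence $E_2=P\times_D\PP(\F)$. The restriction of $g$ to $E_2$ is the
projection to $\PP(\F)$, followed by a closed embedding
$\PP(\F)\subset D\times\PP^N$ over $D$.
\end{prop}

\begin{proof}
By Proposition~\ref{cramer}, the $\sigma_I$ give a surjection
\begin{equation}\label{surj}
\OO_P^{N+1}\to\N^*(-H)\otimes p^*\OO_D(n),
\end{equation}
whose projectivization is the inclusion $E_2\subset P\times\PP^N$. So
$\N^*(-H)$ is globally generated on each fiber $\ell$ of $p$. We have
$H\cdot\ell=1$, and $E\cdot\ell=2$ because $\wtv$ contracts $\ell$. Since
$K_{M_1}=-(n+1)H+(n-r-1)E$, adjunction gives
\[
\deg\N^*|_\ell=K_{M_1}\cdot\ell-K_P\cdot\ell=-(n+1)+2(n-r-1)+2=c .
\]
Thus $\N^*(-H)|_\ell$ is globally generated of degree zero, hence trivial.
By Grauert's theorem \cite[III.12.9]{hart}, a bundle which is trivial on
the fibers of $p$ has locally free direct image and is the pullback of it.
Finally, as $p_*\OO_P=\OO_D$, the map \eqref{surj} is the pullback of a
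surjection $\OO_D^{N+1}\to\F(n)$, which gives the embedding of $\PP(\F)$.
\end{proof}

Note that $\dim\PP(\F)=2r+c-1=n-2$.

\subsection{The Flipped Variety}
The next lemma takes the place of the contraction theorems.

\begin{lemma}\label{key}
Let $U$ be a normal variety of dimension $n$, and let $\alpha_0,\alpha_1$
be regular functions on $U$ whose common zero scheme $Z$ has dimension
$n-2$. Suppose that
\[
G=\{\alpha_0z_1=\alpha_1z_0\}\subset U\times\PP^1
\]
contains a smooth closed subvariety $W$ of dimension $n$. Then $U$ and $Z$
are smooth, and $W$ is the blow up of $U$ along $Z$.
\end{lemma}

\begin{proof}
As a Cartier divisor on a normal variety, $G$ has pure dimension $n$ and
no embedded components. It projects isomorphically to $U$ away from $Z$,
and its part over $Z$ has dimension $n-1$. So $G$ is integral. Therefore
$G=W$, and it is the closure of the graph of $[\alpha_0:\alpha_1]$, which
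is the blow up along $Z$. In particular $U\setminus Z$ is smooth.

For $q\in Z$ and any $z=[z_0:z_1]$, the Zariski tangent space of $G$ at
$(q,z)$ is
\[
\ker(z_1\,d\alpha_0-z_0\,d\alpha_1)\oplus T_z\PP^1
\subset T_qU\oplus T_z\PP^1 .
\]
Since $G$ is smooth, the kernel has dimension $n-1$. But
$\dim T_qU\geq n$. Hence $\dim T_qU=n$, and
$z_1\,d\alpha_0-z_0\,d\alpha_1\neq0$ for every $z$. So $U$ is smooth at
$q$, and $d\alpha_0,d\alpha_1$ are independent there.
\end{proof}

Let $M_2$ be the normalization of $g(\wtm)$. It is a projective variety,
and $g$ factors as
\[
\wtm\xrightarrow{\ h\ }M_2\xrightarrow{\ \nu\ }\PP^s\times\PP^N
\]
with $h$ surjective and $\nu$ finite. Let $f:M_2\to\PP^s$ be the
projection, and put $Q=f^{-1}(D)$. Over $\PP^s\setminus D$ the map $g$
embeds a smooth variety, so there $h$ is an isomorphism and $\nu$ is a
closed embedding. As a set $Q=h(E_2)$, which is finite over
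$g(E_2)=\PP(\F)$. Hence $\dim Q=n-2$.

\begin{prop}\label{second}
Both $M_2$ and $Q$ are smooth, and $h$ is the blow up along $Q$. Moreover
$\nu$ is a closed embedding, and it identifies $Q$ with $\PP(\F)$.
\end{prop}

\begin{proof}
The first assertion is local near a point $q\in Q$. Number the coordinates
so that $z_0,z_1$ have no common zero on the line $T_{f(q)}$, and choose
$j$ and $I$ with $t_ju_I\neq0$ at $\nu(q)$. Since $T\to\PP^s$ is proper,
the same conditions hold at all points of a neighborhood $U$ of $q$. Put
$W=h^{-1}(U)$.

The fiber of $h$ over $y\in U$ is a closed subscheme of $T_{f(y)}$, a
point or line which $[z_0:z_1]$ embeds in $\PP^1$. By the fiber criterion,
\[
(h,[z_0:z_1]):W\to U\times\PP^1
\]
is a closed embedding. For $i=0,1$ let
$\alpha_i=f^*(\Delta_{I,i}/t_j^n)$, a regular function on $U$. By
\eqref{factor},
\[
h^*\alpha_i=z_i\,\pi^*\sigma_I/t_j^n .
\]
Thus $\alpha_0z_1=\alpha_1z_0$ on $W$, and $h^*\alpha_0,h^*\alpha_1$ cut
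out $E_2\cap W$. Since $h$ is surjective, the zero scheme $Z$ of
$\alpha_0,\alpha_1$ has the same support as $Q\cap U$. By Lemma~\ref{key},
$U$ and $Z$ are smooth and $W$ is the blow up along $Z$. The $\alpha_i$
belong to the ideal of $Q$, so $Q\cap U\subset Z$ as schemes, and equality
holds because $Z$ is reduced. This proves the first assertion.

By Proposition~\ref{exc}, the composite of the surjection $E_2\to Q$ and
the finite map $Q\to\PP(\F)$ is a $\PP^1$-bundle. So $Q\to\PP(\F)$ is
bijective and has surjective differential. It is then a bijective \'etale
morphism, hence an isomorphism. Now $\nu$ embeds every fiber of $f$, and
the fiber criterion finishes the proof.
\end{proof}

We can now state the result in full.

\begin{thm}\label{flip}
Let $X\subset\PP^n$ be a smooth variety of dimension $r\geq1$ over an
algebraically closed field, containing no lines or conics, such that
$(X,V)$ satisfies $(K_2)$ and $c=n-2r-1\geq1$. There are commutative
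diagrams of projective varieties, the left one contained in the right,
\[
\xymatrix@C=1.3pc@R=1.5pc{
 & E_2\ar[dl]\ar[dr] & & & & \wtm\ar[dl]_{\pi}\ar[dr]^{h} & \\
\PP(\E)\ar[dr] & & \PP(\F)\ar[dl] & &
M_1\ar[dr]_{\wtv} & & M_2\ar[dl]^{f} \\
 & \HX & & & & \PP^s &
}
\]
in which $M_1$ is the blow up of $\PP^n$ along $X$, $\PP(\E)$ is the
proper transform of $\Sigma$, and:
\begin{enumerate}
\item $M_1$, $\wtm$ and $M_2$ are smooth;
\item $\pi$ and $h$ identify $M_1\setminus\PP(\E)$ with
$M_2\setminus\PP(\F)$;
\item $h$ is the blow up with center $\PP(\F)$;
\item $\pi$ is the blow up with center $\PP(\E)$;
\item $f$ is defined by the quadrics $V$, embeds $M_2\setminus\PP(\F)$,
and restricts to the bundle projection $\PP(\F)\to\HX$;
\item $\wtv$ is defined by $V\subset H^0(\OO_{M_1}(2H-E))$, embeds
$M_1\setminus\PP(\E)$, and restricts to the bundle projection
$\PP(\E)\to\HX$;
\item $\LL_k$ is globally generated for $k\geq n$, and for $k\geq n+1$ the
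system $|\LL_k|$ defines $h$ followed by an embedding of $M_2$.
\end{enumerate}
If $c\geq2$ the diagram is a flip. That is, $\wtv$ and $f$ are small, and
under the identification $\operatorname{Pic}M_1=\operatorname{Pic}M_2$ we
have $f^*\OO(1)=\OO_{M_2}(2H-E)$, the class $3H-2E$ is $f$-ample, and its
negative is $\wtv$-ample.
\end{thm}

\begin{proof}
Item (4) is the definition of $\pi$. Proposition~\ref{hilb} and
Corollary~\ref{first} give (6), and show that $\wtm$, like $M_1$, is the
blow up of a smooth variety along a smooth center.
Propositions~\ref{exc} and~\ref{second} then give (1)--(3), and also (5),
since $fh=\wtv\pi$. For (7), observe that
\[
\LL_k=g^*\OO_{\PP^s\times\PP^N}(k-n,1),
\]
that $\nu$ is an embedding, and that $h_*\OO_{\wtm}=\OO_{M_2}$.

If $c\geq2$, both centers have codimension at least two, so (2) identifies
the Picard groups. Comparing line bundles on the common open set, we find
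that $2H-E$ is $\nu^*\OO(1,0)$ on $M_2$, and that $3H-2E$ is
$\nu^*\OO(2-n,1)$, which is $f$-ample. On $M_1\subset\PP^n\times\PP^s$ the
class $-(3H-2E)$ is $\OO(1,-2)$, which is $\wtv$-ample.
\end{proof}

\begin{rem}[on Normality]
By (7), our $M_2$ is the variety of \cite{verm}, which is defined there as
the image of $|\LL_k|$ for $k\gg0$. In \cite[Proposition 4.11]{verm} its
normality is inferred from the fibers of $h$ being reduced and connected.
That inference fails in general, as one sees by blowing up the vertex of
the cone over a smooth rational quartic in $\PP^3$; see \cite{ull} for the
related question of the normality of $\Sigma$. For this reason we
normalized first, and proved afterwards that $\nu$ is an embedding.
\end{rem}

\begin{ex}
Let $X\subset\PP^4$ be an elliptic normal quintic. It is defined by five
Pfaffian quadrics whose syzygies are generated by five linear ones, so
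$n=s=4$ and $c=1$. Here $\pi$ and $\PP(\F)\to\HX$ are isomorphisms, so $f$
is a closed embedding and $M_2=\PP^4$. Theorem~\ref{flip} says that $M_1$
is also the blow up of a second $\PP^4$ along the symmetric square of $X$.
This is the classical quadro-cubic Cremona transformation.
\end{ex}

\end{document}
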